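\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,enumitem,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ee}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\title{A short proof of the hydrodynamic limit\\ of $N$-branching Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ particles on the line that move according to a stochastically
monotone Feller process and branch at rate $1$, each birth being compensated by
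the removal of the lowest particle. B\'erard and Fr\'enais proved that the
empirical distribution converges, as $N\to\infty$, to the law of one particle
conditioned to stay above a moving boundary. We give a short proof of their
theorem, under the same assumptions. It combines a Chernoff bound for the process
without selection with a pathwise induction, and needs no order-preserving
coupling. It also improves the bound on the probability of a deviation of size
$N^{-\beta}$, from $\exp(-cN^{(1-2\beta)/3})$ to $\exp(-cN^{1-2\beta})$.
As an application, we recover their second result, the uniform convergence of
the lowest position to the boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

The $N$-branching Markov process ($N$-BMP) is a system of $N$ particles on $\R$,
each of which moves as an independent copy of a Markov process $X$. At the points
of a Poisson process $\Pi$ of rate $N$, a uniformly chosen particle is duplicated
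and a particle with the lowest position is removed. Thus every particle branches
at rate $1$, and the size of the population never changes.

Systems of this kind go back to Brunet and Derrida \cite{BD}. The large $N$ limit
at a fixed time was found by De Masi, Ferrari, Presutti and Soprano-Loto
\cite{DFPS} when $X$ is a Brownian motion, and by B\'erard and Fr\'enais \cite{BF}
for a general monotone Feller process. The purpose of this paper is to give a
simpler proof of the theorem of \cite{BF}.

\subsection{Statement of the main results}

The setting is that of \cite{BF}. The process $X$ is time-homogeneous and has
c\`adl\`ag paths, and its filtration $(\FF_t)$ satisfies the usual conditions. Its
transition kernel is $p_t(x,\cdot)$, its semigroup is $(P_t)$, and $\Q_x$ is its law
when started at $x$. We fix a probability measure $\mu_0$ on $\R$, and write $\Q$
and $\E_\Q$ for probability and expectation when $X_0$ has law $\mu_0$.

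The boundary is an upper semi-continuous function $\g:(0,\infty)\to\R$, extended by
$\g_0=\limsup_{t\downarrow0}\g_t\in[-\infty,\infty)$. By definition and by
right-continuity of the paths, the stopping time $\tau=\inf\{s\ge0: X_s<\g_s\}$
satisfies
\begin{equation}\label{eq:tau}
X_s\ge\g_s\quad\text{for } s<\tau,\qquad\qquad
X_\tau\le\g_\tau\quad\text{if }\tau<\infty .
\end{equation}
We make three assumptions:
\begin{enumerate}[label=(\roman*)]
\item $\Q(\tau>t)=\e^{-t}$ for every $t>0$;
\item $X$ is a Feller process;
\item if $f$ is bounded and non-decreasing, then so is $P_tf$, for every $t\ge 0$.
\end{enumerate}

Start the $N$-BMP from $N$ independent positions with law $\mu_0$, and let
$X^1_t,\dots,X^N_t$ be the positions at time $t$. Put
\[
F^N(x,t)=\frac1N\sum_{i=1}^N\1_{\{X^i_t\le x\}},\qquad
F(x,t)=\Q(X_t\le x\mid\tau>t),\qquad
m^N_t=\min_{1\le i\le N}X^i_t .
\]
The function $F$ is denoted by $\e^tU$ in \cite{BF}.

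\begin{theo}\label{th:hydro}
Under (i)--(iii), for all $N\ge1$, $t\ge0$ and $z>0$,
\begin{equation}\label{eq:main}
\P\big(\|F^N(\cdot,t)-F(\cdot,t)\|_\infty>z\big)
\le 8N(Nt+1)\exp\Big(-\frac{\e^{-2t}Nz^2}{72}\Big).
\end{equation}
In particular, $\|F^N(\cdot,t)-F(\cdot,t)\|_\infty\to0$ almost surely for each $t$.
Moreover, given $T>0$ and $\beta\in(0,\frac12)$, there are $c_1,c_2>0$, which
depend on $\beta$ and $T$ alone, such that for all $N$ and all $t\in[0,T]$,
\begin{equation}\label{eq:beta}
\P\big(\|F^N(\cdot,t)-F(\cdot,t)\|_\infty>N^{-\beta}\big)
\le c_2\,\e^{-c_1N^{1-2\beta}} .
\end{equation}
\end{theo}

This contains Theorem 1 of \cite{BF}, where \eqref{eq:beta} is obtained with
$(1-2\beta)/3$ in place of $1-2\beta$.

The second theorem of \cite{BF} concerns the lowest position. With
$\tau_y=\inf\{s\ge0:X_s<y\}$, it requires in addition that:
\begin{enumerate}[label=(\roman*),start=4]
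\item $\Q_x(\tau_y\le h)=o(h^\kappa)$ as $h\downarrow0$, whenever $x>y$ and
$\kappa>0$ (Ray's estimate);
\item $\g$ is continuous on $(0,\infty)$.
\end{enumerate}

\begin{theo}\label{th:min}
Assume (i)--(v) and let $0<t_0<T$. For all $\ee,\varkappa>0$ there is a constant
$C=C(\ee,\varkappa,t_0,T,X,\g)$ such that, for all $N$,
\[
\P\Big(\sup_{t\in[t_0,T]}|m^N_t-\g_t|>\ee\Big)\le CN^{-\varkappa}.
\]
Hence $m^N\to\g$ uniformly on $[t_0,T]$, almost surely. If $\g$ is finite and
continuous at $0$, one may take $t_0=0$.
\end{theo}

\subsection{Discussion}

\subsubsection{Assumptions}

Assumption (i) says that $\g$ solves the inverse first-passage time problem for
the exponential law. Conditions for the existence of a solution, covering many
L\'evy processes and diffusions, are given in \cite{KS}. Assumption (ii) enters our
proofs only through the strong Markov property \cite[\S III.3]{RY}. Assumption
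(iii) is used exactly as stated, that is, as a property of the semigroup. We refer
to \cite[\S1.2]{BF} for examples satisfying (i)--(v).

\subsubsection{Related works}

The closest work is \cite{BF}. There, the $N$-BMP is enclosed between two branching
processes killed at $\g$, started from about $(1\pm\delta)N$ particles. This takes
two particle couplings, both resting on an order-preserving Markov coupling of two
copies of $X$, whose existence is a separate theorem (see \cite{BF2}). The killed
processes are then controlled by a symmetrization argument and by estimates on
their sizes at all birth or death times. The proofs for Brownian particles in
\cite{DFPS,bees} also use couplings, with systems in which selection takes place
at deterministic times. Another route is tightness followed by uniqueness for a
limiting equation. It is taken in \cite{Atar} for diffusions and in \cite{Mercer}
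for a different selection rule, and it does not provide a rate.

Several of our ingredients have a history. Completing a selected system into a
branching process, by attaching independent families to the removed particles, is
done in \cite{DFPS}. Describing selection by a removal measure in a Duhamel formula
is the point of view of \cite{Atar}. Lemma \ref{lem:cut} is a dual form of the lower
barrier inequality, known for Brownian motion from \cite{DFPS} (see also
\cite{Klump}); we prove it directly for general $X$. The plan of subtracting the
noise, and then using the stability of an obstacle problem in the supremum norm,
comes from the theory of reflected stochastic PDEs \cite{NP}. A union bound over
birth times already appears in \cite{BF}. Finally, Steps 1 and 3 in the proof of
Theorem \ref{th:min} follow the strategy of \cite{bees,BF}. Our contribution is the
observation that, once the families of the removed particles are averaged out, a
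pathwise induction can replace all the couplings.

\subsection{Outline of the proof}

If the removed particles were allowed to go on moving and branching, the population
would consist of $N$ independent families, and would be concentrated around its
mean. By Jensen's inequality, concentration persists when the family of each removed
particle is replaced by its conditional mean. It follows that the $N$-BMP,
normalized by $N\e^t$, is close to an explicit signed measure $v_t$, which we call
the \emph{averaged process}.

The averaged process evolves by the semigroup of $X$, except that it loses an atom
at the lowest particle at each branching time. The law of $X$ killed at $\g$ also
evolves by the semigroup and loses mass from below. We show by induction that the
distance between the two is at most the largest error made in the first
approximation, plus $1/N$. The errors made at different times do not add up.

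\subsection{Organization of the paper}

Section \ref{sec:av} introduces the averaged process and shows that it is close to
the $N$-BMP. Section \ref{sec:hydro} compares it with the killed process and proves
Theorem \ref{th:hydro}. Section \ref{sec:min}, which is not needed for Theorem
\ref{th:hydro}, proves Theorem \ref{th:min}. An elementary moment bound is left to
Appendix \ref{sec:geom}.

\section{Study of the averaged process}\label{sec:av}

\subsection{Definitions}

At a time $s\in\Pi$, we record the configuration \emph{before} branching and
selection, so that $m^N_s$ is the position of the particle being removed.\footnote{At
a fixed time this convention almost surely makes no difference. The right-continuous
version of $m^N$ consists of the right limits of ours, so Theorem \ref{th:min}, in
which $T$ is arbitrary and $\g$ is continuous, is not affected either.}

A \emph{half-line} is a set of the form $(x,\infty)$, $[x,\infty)$, $\R$ or
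$\emptyset$. For a finite signed measure $\nu$, write $\nu(f)=\int f\,d\nu$ and
$\nu P_h=\int p_h(x,\cdot)\,\nu(dx)$, and let $\|\nu\|$ be the supremum of $|\nu(I)|$
over all half-lines $I$. If $f:\R\to[0,a]$ is non-decreasing, then
$\nu(f)=\int_0^a\nu(\{f>y\})\,dy$, and therefore
\begin{equation}\label{eq:layer}
\nu(I)\le\eta\ \text{ for all half-lines } I
\quad\Longrightarrow\quad \nu(f)\le a\eta .
\end{equation}
By (iii), this applies to $f=P_h\1_I$ with $a=1$. In particular
$\|\nu P_h\|\le\|\nu\|$.

We shall compare the two positive measures
\[
u^N_t=\frac{\e^{-t}}N\sum_{i=1}^N\delta_{X^i_t}
\qquad\text{and}\qquad
u_t=\Q(X_t\in\cdot\,,\ \tau>t),
\]
both of mass $\e^{-t}$, by way of the averaged process
\begin{equation}\label{eq:v}
v_t=\mu_0P_t-\frac1N\sum_{s\in\Pi,\ s<t}\e^{-s}\,p_{t-s}(m^N_s,\cdot).
\end{equation}

A \emph{BMP} is the branching process without selection: its particles move as $X$
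and branch at rate $1$, independently. We use two classical facts about a BMP
started from one particle. Its size at time $t$ is geometric on $\{1,2,\dots\}$ with
parameter $\e^{-t}$. And for any measurable path functional $\Phi\ge0$, the sum of
$\Phi$ over the ancestral paths of the particles alive at time $t$ has expectation
$\e^t$ times that of $\Phi((X_s)_{s\le t})$, for the same initial law (the
many-to-one formula, see \cite{HR}).

\subsection{Approximation of the $N$-BMP}

\begin{prop}\label{prop:conc}
For all $t\ge0$ and $\ee\in(0,2]$,
\[
\P\big(\|u^N_t-v_t\|>\ee+\tfrac1N\big)\le4N\e^{-N\ee^2/8}.
\]
\end{prop}

\begin{proof}
\textit{Step 1. Restoring the removed particles.}
Given the whole $N$-BMP, start an independent BMP from the position $m^N_s$ at each
time $s\in\Pi$. In the enlarged population, a removed particle simply goes on moving
and branching. By the Markov property, this population is a BMP started from $N$
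independent positions with law $\mu_0$. Let $Z$ be its counting measure at time $t$,
divided by $N\e^t$, and let $\bar Z$ be the conditional expectation of $Z$ given the
$N$-BMP. Put $\rho=\mu_0P_t$. The many-to-one formula gives $\E Z=\rho$ and
\[
\bar Z=u^N_t+\frac{\e^{-t}}N\sum_{s\in\Pi,\ s<t}\e^{t-s}p_{t-s}(m^N_s,\cdot),
\qquad\text{that is,}\qquad u^N_t-v_t=\bar Z-\rho .
\]

\step{Step 2. One half-line.}
Fix a half-line $I$. Splitting the population into its $N$ families, we see that
$NZ(I)$ is a sum of $N$ i.i.d.\ non-negative variables with mean $\rho(I)$, each at
most $\e^{-t}$ times the size of the corresponding family. By Jensen's inequality
and Lemma \ref{lem:geom}, for $|\lambda|\le\frac12$,
\[
\E\,\e^{\lambda N(\bar Z(I)-\rho(I))}\le\E\,\e^{\lambda N(Z(I)-\rho(I))}
\le\e^{2N\lambda^2}.
\]
Markov's inequality with $\lambda=\pm\ee/4$ yields
$\P(|\bar Z(I)-\rho(I)|>\ee)\le2\e^{-N\ee^2/8}$.

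\step{Step 3. All half-lines.}
For $0<j<N$ let $q_j=\inf\{x:\rho((-\infty,x])\ge j/N\}$. Let $\mathcal I$ consist of
$\emptyset$, $\R$ and the half-lines $(q_j,\infty)$ and $[q_j,\infty)$, so that
$\mathcal I$ has at most $2N$ elements. Every half-line $I$ satisfies
$I'\subset I\subset I''$ for some $I',I''\in\mathcal I$ with
$\rho(I''\setminus I')\le1/N$. Since $\bar Z$ and $\rho$ are positive measures,
\[
\|\bar Z-\rho\|\le\max_{I\in\mathcal I}|\bar Z(I)-\rho(I)|+\tfrac1N ,
\]
and a union bound completes the proof.
\end{proof}

We need this estimate at finitely many times, among them the branching times. Define
\[
S_t=[0,t]\cap\big(\Pi\cup\tfrac1N\Z\cup\{t\}\big),\qquad
\Delta_t=\max_{s\in S_t}\|u^N_s-v_s\| .
\]

\begin{coro}\label{coro:conc}
For all $t\ge0$ and $\ee\in(0,2]$,
\[
\P\big(\Delta_t>\ee+\tfrac1N\big)\le8N(Nt+1)\,\e^{-N\ee^2/8}.
\]
\end{coro}

\begin{proof}
Let $B_s$ be the event $\{\|u^N_s-v_s\|>\ee+\frac1N\}$. The motions and the choices of
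parents are independent of $\Pi$, and $B_s$ does not involve a possible branching at
time $s$. Hence $\P(B_s\mid\Pi)$ is a measurable function $\phi(s,\Pi\cap[0,s))$,
whether or not $s\in\Pi$. Mecke's formula \cite[Theorem 4.1]{LP} states that, for any
such $\phi\ge0$,
\[
\E\sum_{s\in\Pi,\ s\le t}\phi(s,\Pi\cap[0,s))
=N\int_0^t\E\,\phi(s,\Pi\cap[0,s))\,ds .
\]
So the probability that $B_s$ occurs for some $s\in\Pi\cap[0,t]$ is at most
$N\int_0^t\P(B_s)\,ds$. The remaining points of $S_t$ are deterministic, and there are
at most $Nt+2$ of them. Altogether, the probability to be bounded is at most $2Nt+2$
times the bound of Proposition \ref{prop:conc}.
\end{proof}

\section{Hydrodynamic limit of the $N$-BMP}\label{sec:hydro}

We now compare $v_t$ with $u_t$. The next lemma expresses the fact that killing at
$\g$ removes mass from below.

\begin{lemma}\label{lem:cut}
Let $0\le s<t$, let $f:\R\to[0,1]$ be non-decreasing, and put $g=P_{t-s}f$. There is
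$c\in[0,1]$ such that
\[
u_t(f)\ge u_s\big((g-c)^+\big)+c\,\e^{-t}.
\]
\end{lemma}

\begin{proof}
Take $c=\sup_{s<r\le t}P_{t-r}f(\g_r)$ and set $Y=f(X_t)-c$. On $\{s<\tau\le t\}$, the
strong Markov property, \eqref{eq:tau} and (iii) give
$\E_\Q(Y\mid\FF_\tau)=P_{t-\tau}f(X_\tau)-c\le0$. Therefore, for all $A\in\FF_s$ and
$r\in[s,t]$, we have $\E_\Q(Y;\,A,\ r<\tau\le t)\le0$, and so
\begin{equation}\label{eq:stop}
\E_\Q(Y;\,A,\ \tau>t)\ \ge\ \E_\Q(Y;\,A,\ \tau>r)
\ =\ \E_\Q\big(P_{t-r}f(X_r)-c;\,A,\ \tau>r\big).
\end{equation}
For $A=\{g(X_s)>c\}$ and $r=s$, the right-hand side equals $u_s((g-c)^+)$.

For $A=\{g(X_s)\le c\}$ and $r\in(s,t]$, it is at least $P_{t-r}f(\g_r)-c$. Indeed,
$X_r\ge\g_r$ on $\{\tau>r\}$, and $P_{t-r}f(\g_r)-c\le0$. Taking the supremum over
$r$ shows that the left-hand side of \eqref{eq:stop} is non-negative for this $A$.

Adding the two bounds gives $u_t(f)-c\,\e^{-t}=\E_\Q(Y;\,\tau>t)\ge u_s((g-c)^+)$.
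\end{proof}

\begin{prop}\label{prop:comp}
For every $t\ge0$, almost surely, $\|v_t-u_t\|\le\Delta_t+\frac1N$.
\end{prop}

\begin{proof}
Put $\eta=\Delta_t+\frac1N$. We prove that $\|v_s-u_s\|\le\eta$ for all $s\in S_t$, by
induction on $s$. To begin with, $v_0=u_0=\mu_0$. Let $s<s'$ be consecutive points of
$S_t$, so that $h=s'-s\le1/N$, and suppose that $\|v_s-u_s\|\le\eta$. By \eqref{eq:v},
\[
v_{s'}=wP_h,\qquad\text{where}\quad
w=v_s-\1_{\{s\in\Pi\}}\frac{\e^{-s}}N\,\delta_{m^N_s}.
\]
Fix a half-line $I$, and let $g=P_h\1_I$.

\step{Lower bound.}
We claim that $u_s(J)-w(J)\le\eta$ for every half-line $J$. If $m^N_s\notin J$, then
$w(J)=v_s(J)$ and the induction hypothesis applies. If $m^N_s\in J$, then all the
particles are in $J$, so
\[
w(J)\ge u^N_s(J)-\Delta_t-\tfrac1N=\e^{-s}-\eta\ge u_s(J)-\eta .
\]
This proves the claim. The Markov property and \eqref{eq:layer} now give
\[
u_{s'}(I)\le u_s(g)\le w(g)+\eta=v_{s'}(I)+\eta .
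\]

\step{Upper bound.}
Every half-line $J$ satisfies both
\[
v_s(J)\le u_s(J)+\eta\qquad\text{and}\qquad
v_s(J)\le\e^{-s}+\Delta_t\le\e^{-s'}+\eta .
\]
Let $c$ be given by Lemma \ref{lem:cut} for $f=\1_I$ and the times $s<s'$. The
functions $(g-c)^+$ and $g\wedge c$ are non-decreasing, with values in $[0,1-c]$ and
$[0,c]$ respectively. Through \eqref{eq:layer}, we apply the first inequality to
$(g-c)^+$ and the second to $g\wedge c$:
\begin{align*}
v_{s'}(I)\le v_s(g)&=v_s\big((g-c)^+\big)+v_s(g\wedge c)\\
&\le u_s\big((g-c)^+\big)+(1-c)\eta+c\,(\e^{-s'}+\eta)\ \le\ u_{s'}(I)+\eta .
\end{align*}
Thus $\|v_{s'}-u_{s'}\|\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hydro}]
Let $\ee=z\e^{-t}/3$. We may assume that $z<1$, since otherwise the left-hand side of
\eqref{eq:main} vanishes. We may also assume that $\ee\ge3/N$, since otherwise
$N\ee^2<1$ and the right-hand side exceeds $1$. On the event
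$\{\Delta_t\le\ee+\frac1N\}$, Proposition \ref{prop:comp} gives
\[
\|F^N(\cdot,t)-F(\cdot,t)\|_\infty\le\e^t\|u^N_t-u_t\|
\le\e^t\big(2\Delta_t+\tfrac1N\big)\le\e^t\big(2\ee+\tfrac3N\big)\le z .
\]
So \eqref{eq:main} follows from Corollary \ref{coro:conc}. Taking $z=N^{-\beta}$, we
obtain \eqref{eq:beta} with $c_1=\e^{-2T}/144$ and
$c_2=\sup_N8N(NT+1)\e^{-c_1N^{1-2\beta}}<\infty$. Almost sure convergence follows by
the Borel--Cantelli lemma.
\end{proof}

\section{Convergence of the minimum of the $N$-BMP}\label{sec:min}

Two facts are combined here. By Ray's estimate, $m^N$ cannot fall quickly. By
Proposition \ref{prop:comp}, the $N$-BMP removes mass at nearly the same places as the
boundary does, so $m^N$ cannot stay well above or well below $\g$, even for a short
time.

\begin{proof}[Proof of Theorem \ref{th:min}]
Let $\theta=N^{-1/4}$, $\delta=\ee/5$ and $H=[t_0/2,T+1]$. The function $\g$ is bounded
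and uniformly continuous on $H$, including in the case $t_0=0$. We call an event
\emph{negligible} if its probability is $O(N^{-\varkappa})$ for every $\varkappa$. All
the estimates below are uniform in the location of the time intervals considered, and
it is enough to treat large $N$.

\step{Step 1. The minimum does not fall quickly.}
Fix $a<b$, and let $W\subset H$ be a closed interval of length at most $3\theta$. We
show that the event
\[
D=\{m^N_r\ge b\text{ and }m^N_{r'}<a\text{ for some }r<r'\text{ in }W\}
\]
is negligible.

Products of non-negative non-decreasing functions are non-decreasing. So, by (iii) and
induction on $n$, the probability $\Q_x(X_{h_1}\ge a,\dots,X_{h_n}\ge a)$ is
non-decreasing in $x$. By right-continuity of the paths, so is
$\Q_x(X_h\ge a\text{ for all }h\le3\theta)$. On $D$, some ancestral path of the BMP
constructed in Proposition \ref{prop:conc} goes from $[b,\infty)$ to $(-\infty,a)$
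during $W$. We apply the many-to-one formula, and then the strong Markov property at the
first visit to $[b,\infty)$ during $W$, to get
\[
\P(D)\le N\e^{T+1}\sup_{x\ge b}\Q_x(X_h<a\text{ for some }h\le3\theta)
\le N\e^{T+1}\,\Q_b(\tau_a\le3\theta).
\]
Hence $D$ is negligible, by (iv).

\step{Step 2. The minimum does not stay on one side of the boundary.}
Fix $a<b$. Let $[s,t]\subset H$ be an interval of length $\theta$ on which
$a\le\g\le b$. We show that, outside a negligible event,
\begin{equation}\label{eq:visit}
m^N_r>a-2\delta\quad\text{and}\quad m^N_{r'}<b+2\delta
\qquad\text{for some } r,r'\in[s,t).
\end{equation}
Consider the positive measures
\begin{align*}
K&=u_sP_\theta-u_t=\Q(X_t\in\cdot\,,\ s<\tau\le t),\\
K^N&=v_sP_\theta-v_t=\frac1N\sum_{r\in\Pi\cap[s,t)}\e^{-r}p_{t-r}(m^N_r,\cdot).
\end{align*}
The mass of $K$ is $k=\e^{-s}-\e^{-t}\ge\e^{-T-1}\theta$. By Proposition
\ref{prop:comp} and Corollary \ref{coro:conc}, outside a negligible event,
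\[
\|K^N-K\|\le\|v_s-u_s\|+\|v_t-u_t\|\le6N^{-1/3}=o(k).
\]
From \eqref{eq:tau}, (iii) and the Markov property at $s$ and at $\tau$, we get
\[
K\big((-\infty,a-\delta)\big)\le\Q_a(\tau_{a-\delta}\le\theta),\qquad
K\big((b+\delta,\infty)\big)\le k\sup_{h\le\theta}\Q_b(X_h>b+\delta).
\]
Both bounds are $o(k)$, the first by (iv) and the second by right-continuity of $X$ at
time $0$. Consequently $K^N(\R)$ and $K^N([a-\delta,b+\delta])$ are both equal to
$(1+o(1))k$. But if \eqref{eq:visit} fails, then (iii) shows that
$K^N([a-\delta,b+\delta])$ is at most
\[
K^N(\R)\,\sup_{h\le\theta}\,
\max\big\{\Q_{a-2\delta}(X_h\ge a-\delta),\ \Q_{b+2\delta}(X_h\le b+\delta)\big\}=o(k).
\]
For large $N$, this is a contradiction.

\step{Step 3. Conclusion.}
Let $j\ge0$ be an integer such that $[j\theta,(j+1)\theta]$ meets $[t_0,T]$, and let
$W=[(j-1)\theta,(j+2)\theta]\cap[0,\infty)$. For large $N$ we have $W\subset H$, and
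there is $a\in\delta\Z$ such that $a\le\g\le a+2\delta$ on $W$. The level $a$ belongs to
a finite set that does not depend on $N$ or $j$, so the previous estimates hold
uniformly.

Apply Step 2, with $b=a+2\delta$, to the first and last subintervals of length $\theta$
of $W$. Outside a negligible event, there are $r,r'\in W$ with
\[
r\le j\theta,\quad m^N_r>a-2\delta,\qquad\qquad
r'\ge(j+1)\theta,\quad m^N_{r'}<a+4\delta .
\]
In the case $j=0$, which for large $N$ arises only if $t_0=0$, we take $r=0$ instead:
by (i), $m^N_0\ge\g_0\ge a$ almost surely. Step 1 then shows that, outside a further
negligible event,
\[
a-3\delta\le m^N_t<a+5\delta\qquad\text{for all } t\in[j\theta,(j+1)\theta].
\]
Thus $|m^N_t-\g_t|\le5\delta=\ee$ on this interval. A union bound over the $O(N^{1/4})$
values of $j$ gives the stated estimate, and the Borel--Cantelli lemma gives almost sure
convergence.
\end{proof}

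\appendix

\section{A bound for the geometric distribution}\label{sec:geom}

\begin{lemma}\label{lem:geom}
Let $G$ be geometric on $\{1,2,\dots\}$ with parameter $p\in(0,1]$, and let $\zeta$ be a
random variable with $0\le\zeta\le pG$. Then
$\E\,\e^{\lambda(\zeta-\E\zeta)}\le\e^{2\lambda^2}$ for $|\lambda|\le\frac12$.
\end{lemma}

\begin{proof}
Differentiating the geometric series $n$ times gives
$\E[G(G+1)\cdots(G+n-1)]=n!\,p^{-n}$. Hence $\E\zeta^n\le n!$, and
\[
\E\,\e^{\lambda\zeta}\le1+\lambda\E\zeta+\sum_{n\ge2}|\lambda|^n
\le1+\lambda\E\zeta+2\lambda^2\le\e^{\lambda\E\zeta+2\lambda^2}.\qedhere
\]
\end{proof}

\end{document}
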